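\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Vb}{\overline{V}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

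\title{On the local-global principle for polarised isogenies\\ of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether a polarised abelian variety over a number field has an $(\ell,\dots,\ell)$-isogeny when almost all of its reductions have one. Over a field with a real place, we prove that this holds for every $g$-dimensional abelian variety and all but finitely many $\ell$ if and only if $g$ is odd. For abelian varieties with connected monodromy we determine exactly the large primes at which it fails. For every $\ell$, the local condition produces an isotropic subgroup of rank congruent to $g$ modulo $2$ over an extension of degree bounded in terms of $g$. Finally, we show that an abelian variety with all its endomorphisms rational can violate the principle at infinitely many primes with irreducible $\ell$-torsion precisely in the dimensions $8,12,16,\dots$
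\end{abstract}

\section{Introduction}

Let $A$ be an abelian variety of dimension $g$ over a number field $K$. A Galois-stable subgroup of $A[\ell]$ gives a Frobenius-stable subgroup on almost every reduction $A_v$, and one may ask whether the reductions detect the existence of such a subgroup. Katz \cite{Ka} studied this for rational torsion points. For isogenies of elliptic curves the problem was introduced by Sutherland \cite{Su} and developed in \cite{An,BC,Vo}. In particular, Anni proved that over a fixed number field the principle fails for only finitely many primes $\ell$. Cyclic isogenies of abelian surfaces were studied by Banwait \cite{Ba} and by Lombardo and Verzobio \cite{LV}.

In dimension $g>1$ a cyclic isogeny is in general not compatible with polarisations. The isogenies that generalise the points of $X_0(\ell)$ to Siegel modular varieties are the $(\ell,\dots,\ell)$-isogenies, whose kernels are the Lagrangian (that is, maximal isotropic) subgroups of $A[\ell]$. Banwait \cite{Ba} pointed out the local-global problem for these isogenies and left it open. It is the subject of this paper.

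\begin{question}\label{q}
Let $A/K$ be a polarised abelian variety, and let $\ell$ be an odd prime not dividing the degree of the polarisation. Assume that $A_v$ has a rational $(\ell,\dots,\ell)$-isogeny for almost all places $v$. Must $A$ have an $(\ell,\dots,\ell)$-isogeny over $K$?
\end{question}

We call $(A,\ell)$ a \textbf{counterexample} if the assumption holds and the conclusion fails. Borrowing the terminology of \cite{LV}, we call a counterexample \textbf{strong} if the Galois module $A[\ell]$ is irreducible. Say that a group of symplectic similitudes has \textbf{property (L)} if each of its elements stabilises a Lagrangian subspace. Let $G_\ell\leq\GSp(A[\ell])$ be the image of Galois. Chebotarev's theorem gives the following translation.

\begin{lemma}\label{lem:cheb}
The assumption of Question \ref{q} holds if and only if $G_\ell$ has property (L). Hence $(A,\ell)$ is a counterexample if and only if $G_\ell$ has property (L) and stabilises no Lagrangian subspace.
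\end{lemma}

There are thus two tasks: to understand the groups with property (L), and to decide which of them come from abelian varieties. The group theory yields a result that is uniform in $A$, $K$ and $\ell$. It is an analogue in all dimensions of Sutherland's theorem that the elliptic counterexamples considered in \cite{Su} acquire an isogeny over a quadratic extension.

\begin{theorem}[Theorem \ref{thm:group} and Proposition \ref{prop:semistable}]\label{thm:A}
For every $g$ there is an integer $b(g)$ with the following property. Under the assumption of Question \ref{q}, $A[\ell]$ has an isotropic subgroup of rank congruent to $g$ modulo $2$ that is defined over an extension $K'/K$ of degree at most $b(g)$. If $A$ is semistable and $\ell>b(g)!\,[K:\Q]+1$, then $K'/K$ can be taken unramified at all finite places.
\end{theorem}

In particular, for odd $g$ the primes occurring in semistable strong counterexamples over $\Q$ are bounded in terms of $g$ alone. Our main arithmetic result makes no assumption on the reduction or on the endomorphisms of $A$.

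\begin{theorem}[Theorem \ref{thm:real}, Example \ref{ex:even} and Proposition \ref{prop:even}]\label{thm:B}
Let $K$ be a number field with a real place and let $g\geq1$. The following are equivalent:
\begin{enumerate}
\item for every polarised abelian variety $A/K$ of dimension $g$, the pair $(A,\ell)$ is a counterexample for only finitely many $\ell$;
\item $g$ is odd.
\end{enumerate}
Moreover, for every even $g$ there is a polarised abelian variety $A/\Q$ of dimension $g$ such that $(A,\ell)$ is a strong counterexample for all large $\ell\equiv1\pmod{20}$.
\end{theorem}

Our bound for the finite set in (1) depends on $A$. The real place cannot be dispensed with (Example \ref{ex:even}).

When $A$ has connected monodromy, Theorem \ref{thm:criterion} gives a necessary and sufficient condition for a large prime to give a counterexample. For most abelian varieties this condition only involves $\End(A)$ and its Rosati involution (Corollary \ref{cor:end}), and it rules out strong counterexamples. One might therefore expect strong counterexamples to disappear, for large $\ell$, once all endomorphisms are rational. This is false, and we find the exact set of dimensions in which it fails.

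\begin{theorem}[Propositions \ref{prop:nec} and \ref{prop:suff}]\label{thm:C}
Let $g\geq 1$. The following are equivalent:
\begin{enumerate}
\item there is a polarised abelian variety $A$ of dimension $g$ over a number field $K$, with all its endomorphisms defined over $K$, such that $(A,\ell)$ is a strong counterexample for infinitely many $\ell$;
\item $g$ is divisible by $4$ and $g\geq8$.
\end{enumerate}
\end{theorem}

\subsection{Notation}

Abelian varieties are polarised, and $\ell$ is an odd prime not dividing the degree of the polarisation. We write $\End^0=\End\otimes\Q$ and denote the Rosati involution by $\dagger$. We put $k=\F_\ell$ and $n=2g$. The letter $V$ denotes an $n$-dimensional $k$-vector space with a symplectic form $\omega$, and $\chi:\GSp(V)\to k^\times$ is the multiplier. For $V=A[\ell]$, the multiplier induces the cyclotomic character.

If a group acts on $V$ by similitudes and $Y$ is a module for that group, we set $Y^\vee=Y^*\otimes\chi$ and $\overline Y=Y\otimes\kb$. We call $Y$ \textbf{self-dual} if $Y\cong Y^\vee$. Thus $V$ is self-dual.

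\subsection{Structure of the paper}

Section \ref{sec:prelim} contains some linear algebra and the results on Galois representations that we use. In Section \ref{sec:groups} we study arbitrary groups with property (L) and prove Theorem \ref{thm:A}. Section \ref{sec:connected} treats abelian varieties with connected monodromy, and Section \ref{sec:real} treats fields with a real place. In Section \ref{sec:strong} we construct strong counterexamples and prove Theorem \ref{thm:C}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Stable Lagrangian subspaces}

For $G\leq\GSp(V)$, we say that $V$ is \textbf{even} for $G$ if every self-dual simple $k[G]$-module has even multiplicity as a composition factor of $V$.

\begin{lemma}\label{lem:aniso}
Let $U$ be a maximal $G$-stable isotropic subspace of $V$ and let $V'=U^\perp/U$. Then $V'$ is an orthogonal sum of simple $k[G]$-modules. For every $H\leq G$, the multiplicities of a self-dual simple $k[H]$-module in $V$ and in $V'$ have the same parity.
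\end{lemma}

\begin{proof}
The space $V'$ has no non-zero stable isotropic subspace, so each simple submodule is non-degenerate and splits off. For the second claim, note that $V/U^\perp\cong U^\vee$, and that a self-dual simple module has the same multiplicity in $U$ and in $U^\vee$.
\end{proof}

An eigenvalue $\alpha\in\kb$ of $x\in\GSp(V)$ is \textbf{symmetric} if $\chi(x)/\alpha$ is conjugate to $\alpha$ over $k$. The next two lemmas are standard; compare \cite{BK} and \cite[\S6]{KMRT}.

\begin{lemma}\label{lem:element}
An element $x\in\GSp(V)$ stabilises a Lagrangian subspace if and only if each of its symmetric eigenvalues has even multiplicity. This holds in particular if its characteristic polynomial is a product $Q_1Q_2$ over $k$, where $\alpha\mapsto\chi(x)/\alpha$ carries the multiset of roots of $Q_1$ to that of $Q_2$.
\end{lemma}

\begin{proof}
The condition says that $V$ is even for $\langle x\rangle$. By Lemma \ref{lem:aniso} it is necessary.

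Conversely, assume that it holds and that $V'\neq0$. Then $V'$ contains a non-degenerate submodule $Y\oplus Y$ with $Y$ simple. On this submodule $x$ generates a field $k'$, which is stable under the adjoint involution. There we have $\omega=\Tr_{k'/k}\circ h$, where $h$ is a skew-Hermitian or alternating form of rank $2$ over $k'$. Since $k'$ is finite, $h$ has an isotropic line. This line is a non-zero stable isotropic subspace of $V'$, a contradiction.

For the last sentence, observe that a symmetric eigenvalue has the same multiplicity in $Q_1$ and in $Q_2$.
\end{proof}

An algebra with involution is \textbf{hyperbolic} if it contains an idempotent $\epsilon$ with $\epsilon+\epsilon^\dagger=1$.

\begin{lemma}\label{lem:global}
If $G$ acts semisimply on $V$, then $G$ stabilises a Lagrangian subspace if and only if $\End_G(V)$, with the adjoint involution, is hyperbolic.
\end{lemma}

\begin{proof}
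Given $\epsilon$, both $\epsilon V$ and $\epsilon^\dagger V$ are isotropic and their sum is $V$, so they are Lagrangian. Conversely, let $\pi\in\End_G(V)$ be a projector onto a stable Lagrangian $U$. Then $1-\pi^\dagger$ is also a projector onto $U$, and we may take $\epsilon=(\pi+1-\pi^\dagger)/2$.
\end{proof}

\subsection{Galois representations}\label{sec:galois}

We say that $A/K$ has \textbf{connected monodromy} if the Zariski closures of its $\ell$-adic Galois images are connected. By a theorem of Serre \cite{Se}, this holds over a finite Galois extension $K^{\mathrm{conn}}$ of $K$. All endomorphisms of $A$ are defined over $K^{\mathrm{conn}}$. We call a dominant weight of a semisimple group \textbf{minuscule} if it is zero or minuscule on each simple factor. In any characteristic, the weights of the corresponding simple module form one Weyl orbit and have multiplicity one.

\begin{theorem}\label{thm:input}
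Fix $A/K$ and an integer $N$. The following hold for all sufficiently large $\ell$.
\begin{enumerate}
\item \textup{(Faltings, Masser--W\"ustholz \cite{MW})} For every extension $K'/K$ of degree at most $N$, the $\Gal(\overline K/K')$-module $A[\ell]$ is semisimple, with commutant $\End_{K'}(A)\otimes k$.
\item \textup{(Serre, Wintenberger \cite{Wi}; see \cite[Theorem 1.2]{Zy})} If $A$ has connected monodromy, the Zariski closure $\mathcal G$ of the Galois image in $\GL_{T_\ell A}$ is a reductive group scheme over $\Z_\ell$. The index of the Galois image in $\mathcal G(\Z_\ell)$ is bounded independently of $\ell$.
\item \textup{(Pink \cite[Corollary 5.11]{Pi})} In the setting of (2), all highest weights of the derived group of $\mathcal G_{\overline\Q_\ell}$ on $T_\ell A\otimes\overline\Q_\ell$ are minuscule.
\end{enumerate}
\end{theorem}

Suppose that all endomorphisms of $A$ are defined over $K$, and let $C$ be the centre of $\End^0(A)$. Fix a place of $\overline\Q\subset\CC$ above a large prime $\ell$. By (1), the isotypic components $V_\sigma$ of $\overline{A[\ell]}$ are indexed by the homomorphisms $\sigma:C\to\overline\Q$. We have $V_\sigma^\vee\cong V_{\overline\sigma}$, because $\dagger$ induces complex conjugation on $C$.

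Say that $\sigma$ factors through the centre $E$ of $\End^0(B)$, where $B$ is simple and $B^r$ is an isotypic factor of $A$. Write $[\End^0(B):E]=s^2$. Then $V_\sigma$ is the sum of $rs$ copies of a simple module $L_\sigma$, and
\begin{equation}\label{eq:dim}
2\dim B=s\,[E:\Q]\,\dim L_\sigma .
\end{equation}
If $n_\sigma$ is the multiplicity of $\sigma$ in the Lie algebra of $A$, for any embedding of $K$ in $\CC$, the Hodge decomposition gives
\begin{equation}\label{eq:hodge}
\dim V_\sigma=n_\sigma+n_{\overline\sigma}.
\end{equation}

\section{Subgroups of $\GSp_{2g}(\F_\ell)$ with property (L)}\label{sec:groups}

The goal of this section is the following theorem, which contains the first part of Theorem \ref{thm:A}.

\begin{theorem}\label{thm:group}
For every $g$ there is an integer $b(g)$ such that every $G\leq\GSp_{2g}(\F_\ell)$ with property (L) has a subgroup of index at most $b(g)$ that stabilises an isotropic subspace of dimension congruent to $g$ modulo $2$.
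\end{theorem}

For bounded $\ell$ the trivial subgroup will do. We may therefore assume that $\ell>12n^3+1$.

\subsection{Models and their weights}

\begin{definition}\label{def:model}
A \textbf{model} for $G\leq\GSp(V)$ consists of an abelian subgroup $Z\leq G$ of order prime to $\ell$, a simply connected semisimple $k$-group $S$, and a homomorphism $S(k)\to G$ whose image commutes with $Z$. Writing $H$ for the image of $Z\times S(k)$ in $G$, we require that:
\begin{enumerate}
\item[(a)] $H$ acts semisimply on $V$;
\item[(b)] the ratio of any two distinct characters of $Z$ occurring in $\Vb$ has order greater than $n^2$.
\end{enumerate}
The \textbf{index} of the model is $[G:H]$.
\end{definition}

\begin{remark}\label{rem:shrink}
Condition (b) can always be arranged by replacing $Z$ with its subgroup of $N$-th powers for a suitable $N$, at the cost of an index bounded in terms of $n$. Indeed, suppose that some non-trivial ratio has order $N_1\leq n^2$. Passing to $N_1$-th powers kills it, and costs an index of at most $N_1^n$ because $Z$ embeds in $(\kb^\times)^n$. This step is needed at most $n^2$ times.
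\end{remark}

\begin{lemma}\label{lem:model}
If $G$ acts semisimply on $V$, it has a model whose index is bounded in terms of $n$.
\end{lemma}

\begin{proof}
By Larsen and Pink \cite[Theorem 0.2]{LP}, $G$ has normal subgroups $\Gamma_3\leq\Gamma_2\leq\Gamma_1$ such that $[G:\Gamma_1]$ is bounded in terms of $n$, the quotient $\Gamma_1/\Gamma_2$ is a product of finite simple groups of Lie type in characteristic $\ell$, the quotient $\Gamma_2/\Gamma_3$ is abelian of order prime to $\ell$, and $\Gamma_3$ is an $\ell$-group. By Clifford's theorem, $\Gamma_3$ is trivial and $\Gamma_1$ acts semisimply.

The group $\Gamma_1/\Gamma_2$ permutes the at most $n$ eigenspaces of $\Gamma_2$ in $\Vb$. It does so trivially, because its simple factors have order divisible by $\ell>n$. Hence $\Gamma_2$ is central in $\Gamma_1$. As $\ell\geq5$, the universal central extension of $\Gamma_1/\Gamma_2$ is $S(k)$, where $S$ is a product of Weil restrictions of simply connected absolutely simple groups \cite[\S6.1]{GLS}. We obtain a map $S(k)\to\Gamma_1$ whose image generates $\Gamma_1$ together with $\Gamma_2$. Now apply Remark \ref{rem:shrink} to $Z=\Gamma_2$.
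\end{proof}

Fix a model. Choose a Borel subgroup of $S$ and a maximal torus in it, both defined over $k$. Let $\Lambda$ be the character lattice, $W$ the Weyl group, and $w_0$ its longest element. Put $P=\widehat Z\times\Lambda$, where $\widehat Z=\operatorname{Hom}(Z,\kb^\times)$ is written additively. On $P$ we have the action of $W$, the Frobenius action $\varphi$ (which is multiplication by $\ell$ on $\widehat Z$), and the involution
\[
\iota(\psi,\mu)=(\chi-\psi,-\mu).
\]
The map $\iota$ commutes with $W$ and $\varphi$, and $\varphi$ commutes with $w_0$.

By Steinberg's theorem \cite[\S13]{St}, the simple $\kb[Z\times S(k)]$-modules are the highest weight modules $L(\lambda)$, where $\lambda\in P$ has $\ell$-restricted dominant second component. They are pairwise non-isomorphic. The Galois conjugate of $L(\lambda)$ is $L(\varphi\lambda)$. Since $S(k)$ is perfect, $\chi$ is trivial on it, so $L(\lambda)^\vee=L(\lambda^*)$ with $\lambda^*=w_0\iota\lambda$.

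Let $r(\lambda)$ be the multiplicity of $L(\lambda)$ in $\Vb$, so that $r(\varphi\lambda)=r(\lambda^*)=r(\lambda)$. Let $m_\lambda(\nu)$ be the multiplicity of the weight $\nu\in P$ in $L(\lambda)$. We put
\[
m(\nu)=\sum_\lambda r(\lambda)m_\lambda(\nu),\qquad \Omega=\{\nu\in P: m(\nu)>0\}.
\]
The set $\Omega$ has at most $n$ elements and is stable under $W$, $\varphi$ and $\iota$.

If $T$ is any maximal $k$-torus of $S$, conjugation identifies its character lattice with $\Lambda$. Frobenius then acts as $\varphi_T=w\varphi$ for some $w\in W$, and by Lang's theorem every $w$ occurs. The eigenvalues of $y\in Z\times T(k)$ on $V$ are the values $\nu(y)$, each repeated $m(\nu)$ times. They satisfy
\begin{equation}\label{eq:eigen}
(\varphi_T\nu)(y)=\nu(y)^\ell,\qquad (\iota\nu)(y)=\chi(y)/\nu(y).
\end{equation}

\begin{lemma}\label{lem:order}
The difference of two distinct elements of $\Omega$ has order greater than $n^2$ as a character of $Z\times T(k)$.
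\end{lemma}

\begin{proof}
If the components in $\widehat Z$ differ, this is condition (b). So suppose that the components $\mu,\mu'\in\Lambda$ differ. Consider the norm $\|\xi\|=\max|\langle\xi,\alpha^\vee\rangle|$, where $\alpha^\vee$ runs over the coroots. It is invariant under $W$ and $\varphi$.

Let $\sum a_i\varpi_i$ be a highest weight occurring in $\Vb$. Since it is restricted, subtracting $j$ times the $i$-th simple root gives a weight of the same module for $1\leq j\leq a_i$. Hence $\sum a_i<n$. The coefficients of a coroot in the basis of simple coroots are at most $6$ in absolute value, so $\|\sum a_i\varpi_i\|\leq6n$. By convexity the same bound holds for all weights, and so $\|\mu-\mu'\|\leq12n$.

The characters of $T$ that are trivial on $T(k)$ form the lattice $(\ell-\varphi_T)\Lambda$. If $N\geq1$ and $N(\mu-\mu')=(\ell-\varphi_T)\xi$, then $\xi\neq0$ and
\[
12nN\geq(\ell-1)\|\xi\|\geq\ell-1>12n^3 .\qedhere
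\]
\end{proof}

\subsection{Symmetric weights}

\begin{definition}
A weight $\nu\in\Omega$ is \textbf{symmetric} if $(w\varphi)^j\nu=\iota\nu$ for some $w\in W$ and some $j\geq1$.
\end{definition}

\begin{proposition}\label{prop:sym}
If $H$ has property (L), then $m(\nu)$ is even for every symmetric weight $\nu$.
\end{proposition}

\begin{proof}
Take $w$ as in the definition and choose $T$ with $\varphi_T=w\varphi$. There are fewer than $n^2$ differences of distinct elements of $\Omega$. By Lemma \ref{lem:order}, their kernels do not cover $Z\times T(k)$. So there is an element $y$ on which the elements of $\Omega$ take pairwise distinct values. By \eqref{eq:eigen}, $\nu(y)$ is a symmetric eigenvalue of $y$, and its multiplicity is $m(\nu)$. We conclude by Lemma \ref{lem:element}.
\end{proof}

Let $Y$ be a self-dual simple $k[H]$-submodule of $V$. Then $\overline Y=\bigoplus_{i=0}^{f-1}L(\varphi^i\lambda)$, where $f$ is the length of the $\varphi$-orbit of $\lambda$, and the multiplicity of $Y$ in $V$ is $r(\lambda)$. The \textbf{level} of $Y$ is the least $a\geq1$ such that $\varphi^a\lambda=\lambda^*$. It equals $f$ if $L(\lambda)$ is self-dual, and $f/2$ otherwise.

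\begin{proposition}\label{prop:odd}
If $H$ has property (L), every self-dual simple submodule of odd level has even multiplicity in $V$.
\end{proposition}

\begin{proof}
Put $\theta=w_0\varphi\iota$. It acts on $\Lambda$ by an automorphism of the based root datum, so $m_{\theta\lambda'}(\theta\nu)=m_{\lambda'}(\nu)$. Since $\theta\lambda'=\varphi\lambda'^*$, we also have $r(\theta\lambda')=r(\lambda')$. For odd $j$ we have $\theta^j=w_0\varphi^j\iota$. Hence the highest weights of a module of odd level have $\theta$-orbits of odd length.

Suppose that the statement fails. Among the highest weights $\lambda$ for which both $r(\lambda)$ and the length $j$ of the $\theta$-orbit are odd, choose one that is maximal for the dominance order. In the sum
\[
m(\lambda)=\sum_{\lambda'}r(\lambda')m_{\lambda'}(\lambda)
\]
the summand is constant along the orbits of $\theta^j$. If the $\theta$-orbit of $\lambda'$ has even length, so does its $\theta^j$-orbit. Such weights therefore contribute an even number in total. By maximality, every remaining summand with $\lambda'\neq\lambda$ is even. Hence $m(\lambda)$ is odd.

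On the other hand, $\theta^j\lambda=\lambda$ means that $(w_0\varphi)^j\lambda=\iota\lambda$, so $\lambda$ is symmetric. This contradicts Proposition \ref{prop:sym}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:group}]
By Lemmas \ref{lem:aniso} and \ref{lem:element}, we may replace $V$ with the subquotient $V'$ attached to $G$, and so assume that $G$ acts semisimply. Take a model as in Lemma \ref{lem:model}, and let $U$ be a maximal $H$-stable isotropic subspace. It suffices to show that $4$ divides $\dim U^\perp/U=2(g-\dim U)$.

By Lemma \ref{lem:aniso}, $U^\perp/U$ is an orthogonal sum of simple symplectic $k[H]$-modules $Y$. Those of odd level have even dimension and, by Proposition \ref{prop:odd}, even multiplicity. Let $Y$ have even level $a$. If $a=f/2$, then $4\mid f$. If $a=f$, then $f$ is even, and the summands $L(\varphi^i\lambda)$ are self-dual and pairwise non-isomorphic. They are therefore mutually orthogonal, hence of even dimension. In both cases $4\mid\dim Y$.
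\end{proof}

\subsection{The semistable case}

We now complete the proof of Theorem \ref{thm:A}. We use two theorems on inertia, which were applied to cyclic isogenies of semistable surfaces in \cite{LV}. Let $A$ have semistable reduction at $v$.
\begin{itemize}
\item If $v\nmid\ell$, inertia at $v$ acts unipotently on $A[\ell]$ \cite[Expos\'e IX, Proposition 3.5]{SGA}.
\item If $v\mid\ell$ has ramification index $e$, the characters of tame inertia on the semisimplification of $\overline{A[\ell]}$ have the form $\vartheta^{\sum_{i<N}e_i\ell^i}$ with $0\leq e_i\leq e$. Here $\vartheta$ is a fundamental character of a common level $N$. See \cite[Corollaire 3.4.4]{Ra} and \cite[Lemma 4.9]{LaV}.
\end{itemize}

\begin{proposition}\label{prop:semistable}
Let $A/K$ be semistable, and let $U\subseteq A[\ell]$ be a subgroup whose stabiliser in $G_\ell$ has index at most $b$. If $\ell>b!\,[K:\Q]+1$, the field of definition of $U$ is unramified over $K$ at all finite places.
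\end{proposition}

\begin{proof}
The stabiliser contains a normal subgroup $H_0$ of $G_\ell$ of some index $M\leq b!$. Since $M<\ell$, the group $H_0$ contains all elements of $\ell$-power order. In particular it contains the inertia groups away from $\ell$ and the wild inertia groups above $\ell$.

An inertia group above $\ell$ is generated by its wild subgroup and an element $\tau$ of order prime to $\ell$. Suppose that two of the tame characters agree on $\tau^M$. Their ratio is $\vartheta^D$, where
\[
MD\equiv0\pmod{\ell^N-1}\qquad\text{and}\qquad |MD|\leq Me\,\frac{\ell^N-1}{\ell-1}<\ell^N-1 .
\]
Thus $D=0$. It follows that $\tau$ and $\tau^M\in H_0$ have the same eigenspaces, so $\tau$ stabilises $U$. Hence every inertia group stabilises $U$.
\end{proof}

\section{Abelian varieties with connected monodromy}\label{sec:connected}

\subsection{The model attached to an abelian variety}\label{sec:avmodel}

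Let $A/K$ have connected monodromy, let $\ell$ be large, and put $V=A[\ell]$. Let $\bG\subseteq\GSp_V$ be the special fibre of the group $\mathcal G$ of Theorem \ref{thm:input}. Let $S$ be the simply connected cover of its derived group, and let $\mathbf Z$ be its connected centre.

The index of $G_\ell$ in $\bG(k)$ is bounded, so $G_\ell$ contains all elements of $\ell$-power order. These generate a group containing the image of $S(k)$. The isogeny $\mathbf Z\times S\to\bG$ has degree bounded in terms of $n$, so by Lang's theorem its cokernel on $k$-points is bounded. We apply Remark \ref{rem:shrink} to $G_\ell\cap\mathbf Z(k)$ and use Theorem \ref{thm:input}(1) for condition (a). This gives a model $(Z,S)$ for $G_\ell$ whose index is bounded independently of $\ell$. It has the following properties.
\begin{enumerate}
\item[(M1)] The groups $H$ and $G_\ell$ act semisimply with the same commutant $\End(A)\otimes k$, by Theorem \ref{thm:input}(1). So they have the same submodules and the same isotypic components $V_\sigma$.
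\item[(M2)] All highest weights occurring in $\Vb$ are minuscule. This follows from Theorem \ref{thm:input}(3), because the two fibres of $\mathcal G$ have the same root datum and the same weights on the Tate module. Hence each $\nu\in\Omega$ lies in the Weyl orbit of a unique highest weight $\lambda$, and $m(\nu)=r(\lambda)$.
\item[(M3)] Let $\bT$ be a maximal $k$-torus of $\bG$ and let $T$ be its preimage in $S$. Every $y\in\bT(k)$ acts on each weight space $V_\nu$ of $Z\times T$ by a scalar $\nu(y)$, and \eqref{eq:eigen} holds.
\end{enumerate}
To see (M3), note that $\mathbf Z$ commutes with $H$ and with $\End(A)$, so it acts by scalars on each $V_\sigma$. By (M2), each $V_\nu$ lies in a single $V_\sigma$. Finally, \eqref{eq:eigen} holds because Frobenius carries $V_\nu$ to $V_{\varphi_T\nu}$ and $\omega$ pairs $V_\nu$ with $V_{\iota\nu}$.

\subsection{The criterion}

\begin{definition}
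A self-dual simple submodule of $A[\ell]$ is \textbf{exceptional} if none of its weights is symmetric.
\end{definition}

\begin{theorem}\label{thm:criterion}
Let $A/K$ have connected monodromy and let $\ell$ be sufficiently large. Then $G_\ell$ has property (L) if and only if every self-dual simple submodule of $A[\ell]$ of odd multiplicity is exceptional. The pair $(A,\ell)$ is a counterexample if and only if this condition holds and $(\End(A)\otimes k,\dagger)$ is not hyperbolic.
\end{theorem}

\begin{proof}
The condition is necessary by Proposition \ref{prop:sym} and (M2).

Conversely, assume that it holds and let $x\in G_\ell$. The semisimple part of $x$ lies in $\bT(k)$ for some maximal $k$-torus $\bT$ of $\bG$. A $\varphi_T$-orbit in $\Omega$ that is stable under $\iota$ consists of symmetric weights. These belong to a self-dual submodule that is not exceptional, so they have even multiplicity. The other orbits are exchanged in pairs by $\iota$. The multiset of weights is therefore the union of a $\varphi_T$-stable multiset and its image under $\iota$. By (M3), the characteristic polynomial of $x$ factors as in Lemma \ref{lem:element}.

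The last assertion follows from Lemmas \ref{lem:cheb} and \ref{lem:global}.
\end{proof}

\subsection{Exceptional submodules}

\begin{proposition}\label{prop:exc}
Let $Y$ be exceptional of level $a$, with $\overline Y=\bigoplus_{i=0}^{f-1}L(\varphi^i\lambda)$, and put $d=\dim L(\lambda)$.
\begin{enumerate}
\item Both $a$ and $d$ are even. If $a=f$, then $4\mid d$. In particular, $8\mid\dim Y$.
\item If $Y=A[\ell]$ and $\dim Y=8$, then $f=4$, $a=d=2$, and $S=\SL_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $S=\prod S_i$, where $S_i$ is the Weil restriction of an absolutely simple group from $\F_{\ell^{h_i}}$. Write accordingly $\lambda=(\psi,(\lambda_i))$. Let $2^u$ be the largest power of $2$ dividing $a$.

Suppose that $2^u\mid h_i$. The Weyl group of $S_i$ is a product of factors indexed by $t\in\Z/h_i\Z$, which $\varphi$ permutes cyclically. Let $w_i$ be the product of the longest elements of the factors with $t\equiv0\pmod{2^u}$. On the weight lattice of $S_i$ we have $(w_i\varphi)^{2^u}=w_0\varphi^{2^u}$. Since $a/2^u$ is odd,
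\[
(w_i\varphi)^a\lambda_i=w_0\varphi^a\lambda_i=w_0\lambda_i^*=-\lambda_i .
\]
We also have $\varphi^a\psi=\chi-\psi$. So if $2^u\mid h_i$ for all $i$ with $\lambda_i\neq0$, then $\lambda$ is symmetric. As $Y$ is exceptional, there is an index $i$ such that
\begin{equation}\label{eq:bad}
\lambda_i\neq0\qquad\text{and}\qquad 2^u\nmid h_i .
\end{equation}
In particular $a$ is even.

The order of $\varphi$ on the weight lattice of this $S_i$ is $h_i$, $2h_i$ or $3h_i$, so $\varphi^a$ has odd order there. Since $\varphi^{2a}\lambda_i=\lambda_i$, we get $\lambda_i^*=\varphi^a\lambda_i=\lambda_i$. The weights of $L(\lambda_i)$ are thus stable under negation, and they are non-zero because $\lambda_i$ is minuscule. Hence $\dim L(\lambda_i)$ is even, and so is $d$.

Assume that $a=f/2$. Then $4\mid f$, so $8$ divides $\dim Y=fd$. If $fd=8$, then $f=4$ and $a=d=2$. In this case exactly one absolutely simple factor acts on $L(\lambda)$, and it is $\SL_2$. From $\varphi^4\lambda=\lambda$ we get $h_i\mid4$, so $h_i=1$ by \eqref{eq:bad}. If $Y=A[\ell]$, every factor of $S$ acts non-trivially on $Y$, and so $S=\SL_2$.

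Assume now that $a=f$. Then $L(\lambda)$ is the tensor product of $\psi$ and of non-trivial self-dual minuscule modules of absolutely simple groups. Each of these modules has even dimension. There are two cases.
\begin{itemize}
\item There are at least two such modules. Then $4\mid d$. If $d=4$, the invariant form on $L(\lambda)$ is a tensor product of two alternating forms, so it is symmetric. This cannot happen for $Y=A[\ell]$, where $\omega$ is non-degenerate on $L(\lambda)$.
\item There is only one, with highest weight $\varpi$. We have $2\psi=\chi=2\varphi\psi$, so $\varphi\psi=\psi$ by condition (b). Hence $f/h_i$ is the length of the orbit of $\varpi$ under the diagram automorphism $\varphi^{h_i}$. By \eqref{eq:bad} this length is $2$. In types $A$, $E_6$ and $D_{2t+1}$, the non-trivial diagram automorphism is $-w_0$, which fixes $\varpi$. So the type is $D_{2t}$ with $t\geq2$, and $d=2^{2t-1}$ is divisible by $8$.
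\end{itemize}
In both cases $4\mid d$ and $f$ is even. Moreover $\dim Y\geq16$ if $Y=A[\ell]$.
\end{proof}

\begin{corollary}\label{cor:end}
Suppose that all endomorphisms of $A$ are defined over $K$. Suppose also that each simple factor $B$ of $A$ has odd dimension, or is a surface, or is of CM type, or is such that the centre of $\End^0(B)$ is $\Q$ or an imaginary quadratic field. For all large $\ell$, the pair $(A,\ell)$ is a counterexample if and only if both of the following hold:
\begin{enumerate}
\item every $\dagger$-stable simple factor of $\End(A)\otimes k$ is a matrix algebra of even size over its centre;
\item $(\End(A)\otimes k,\dagger)$ is not hyperbolic.
\end{enumerate}
\end{corollary}

\begin{proof}
We first check, using Proposition \ref{prop:exc}(1) and \eqref{eq:dim}, that there are no exceptional submodules over $K^{\mathrm{conn}}$. If $\dim B$ is odd, then $d$ is odd when the centre is a CM field, while $a=f$ and $4\nmid d$ when it is totally real. For a surface we have $\dim Y\leq4$. In the CM case $d=1$. In the last case $a=1$.

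Condition (1) says that $A[\ell]$ is even, over $K$ or equivalently over $K^{\mathrm{conn}}$. By Theorem \ref{thm:criterion} it follows from property (L). Conversely, it gives a decomposition $A[\ell]\cong X\oplus X^\vee$ over $K$, which implies property (L) by Lemma \ref{lem:element}. Now apply Lemma \ref{lem:global}.
\end{proof}

\begin{example}\label{ex:quat}
Let $A$ be a surface whose geometric endomorphism algebra is an indefinite quaternion algebra over $\Q$, possibly split, and is defined over $K$. The elements with $\mu^\dagger=-\mu$ form a line $\Q\mu$, and $\mu^2=\delta$ is a negative rational number. An algebra is hyperbolic exactly when it has a skew element of square $1$, namely $2\epsilon-1$. So a large prime $\ell$ gives a counterexample if and only if $\delta$ is not a square modulo $\ell$. For the square of a non-CM elliptic curve with the product polarisation we have $\delta=-1$.
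\end{example}

\begin{example}\label{ex:even}
Let $K$ be any number field, and let $E_1,E_2$ be geometrically non-isogenous non-CM elliptic curves over $K$. For even $g$, the principally polarised variety $E_1^2\times E_2^{g-2}$ gives a counterexample for all large $\ell\equiv3\pmod4$. This proves the implication (1)$\Rightarrow$(2) of Theorem \ref{thm:B}.

Now take $K=\Q(\sqrt{-3})$, and let $E_3/K$ have $j$-invariant $0$. For odd $g\geq3$, the variety $E_1^2\times E_2^{g-3}\times E_3$ gives a counterexample for all large $\ell\equiv7\pmod{12}$. So the hypothesis on $K$ in Theorem \ref{thm:B} is needed.
\end{example}

\section{Fields with a real place}\label{sec:real}

The implication (2)$\Rightarrow$(1) of Theorem \ref{thm:B} is a consequence of the following result.

\begin{theorem}\label{thm:real}
Suppose that $K$ has a real place and that $g=\dim A$ is odd. For all sufficiently large $\ell$, the group $G_\ell$ does not have property (L).
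\end{theorem}

Let $G^0\leq G_\ell$ be the image of $\Gal(\overline K/K^{\mathrm{conn}})$, equipped with the model of Section \ref{sec:avmodel}. Let $c\in G_\ell$ be the image of a complex conjugation, so that $c^2=1$ and $\chi(c)=-1$. It normalises $G^0$, $\bG$ and $Z$.

The centraliser in $\bG$ of a maximal torus of the fixed group $(\bG^c)^0$ is a maximal torus of $\bG$ \cite[Lemma 5.3]{Ri}. Hence $\bG$ has a $c$-stable maximal $k$-torus $\bT$, which we fix. Then $c$ permutes the weight spaces $V_\nu$. The resulting action on $\Omega$ commutes with $\iota$ and $\varphi_T$. Put
\[
M=\sum_{c\nu=\iota\nu}m(\nu).
\]

\begin{lemma}\label{lem:x}
For large $\ell$, some element of $G_\ell$ has a symmetric eigenvalue of multiplicity $M/2$.
\end{lemma}

\begin{proof}
By Lang's theorem, $\bG(k)$ is the product of $\bT(k)$ and the image of $S(k)$. This image lies in $G^0$ and in the kernel of $\chi$. For large $\ell$ we have $\chi(G^0)=k^\times$. So there is $t_0\in G^0\cap\bT(k)$ such that $\chi(t_0)$ is not a square.

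We claim that there is an element $t=t_0y^2$, with $y\in Z\times T(k)$, such that
\begin{equation}\label{eq:generic}
\nu(t)\neq(\iota c\nu)(t)\qquad\text{whenever }\nu\neq\iota c\nu .
\end{equation}
Indeed, there are at most $n$ conditions. By Lemma \ref{lem:order}, each of them excludes at most one coset of a subgroup of index greater than $n^2/2\geq n$.

Put $x=ct$, so that $\chi(x)=-\chi(t)$. The element $x^2=(ctc)t$ acts on $V_\nu$ by the scalar
\[
\nu(t)\,(c\nu)(t)=\chi(t)\,\frac{\nu(t)}{(\iota c\nu)(t)} .
\]
By \eqref{eq:generic}, the multiplicity of $\chi(t)$ as an eigenvalue of $x^2$ is $M$. Let $\alpha$ be a square root of $\chi(t)$. Since $\alpha\notin k$, it is conjugate to $-\alpha=\chi(x)/\alpha$. So $\alpha$ is symmetric for $x$, and $\alpha$ and $-\alpha$ both have multiplicity $M/2$.
\end{proof}

\begin{lemma}\label{lem:parity}
For large $\ell$, if $G^0$ has property (L), then $M\equiv2g\pmod4$.
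\end{lemma}

\begin{proof}
We first show that $\iota$ has no fixed point in $\Omega$. A fixed weight has zero component in $\Lambda$. By (M2), it belongs to a self-dual module $L_\sigma$ of dimension $1$. Since $s^2[E:\Q]$ divides $2\dim B$, equation \eqref{eq:dim} then gives $s=1$ and $[E:\Q]=2\dim B$. So $E$ is a CM field and $\overline\sigma\neq\sigma$, which contradicts self-duality.

Counting the orbits of the commuting involutions $c$ and $\iota$ on $\Omega$, we obtain
\[
2g\equiv M+\sum_\sigma M_\sigma\pmod4 ,
\]
where $M_\sigma$ is the sum of $m(\nu)$ over the weights $\nu$ of $V_\sigma$ with $c\nu=\nu$. We must show that $4$ divides $\sum_\sigma M_\sigma$. Note that $M_{\overline\sigma}=M_\sigma$, and that $M_\sigma$ is constant along Frobenius orbits. Moreover $M_\sigma=0$ unless $cV_\sigma=V_\sigma$, so we only consider such $\sigma$.
\begin{itemize}
\item Suppose that $\overline\sigma\neq\sigma$. As $cV_\sigma=V_\sigma$, the action of $c$ on the centre $C$ satisfies $\sigma\circ c=\sigma$. Hence $c$ fixes pointwise the field $E$ through which $\sigma$ factors. The action of $E$ on the Lie algebra of $A$ is therefore defined over the real completion of $K$, and so $n_\sigma=n_{\overline\sigma}$. By \eqref{eq:hodge}, $\dim V_\sigma$ is even. The weights of $V_\sigma$ moved by $c$ come in pairs, so $M_\sigma$ is even. Thus $4\mid M_\sigma+M_{\overline\sigma}$.

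\item Suppose that $\overline\sigma=\sigma$, and write $L_\sigma=L(\lambda)$. The involution $\iota$ acts freely on the $c$-fixed weights of $V_\sigma$, so $2r(\lambda)$ divides $M_\sigma$. If $r(\lambda)$ is even, then $4\mid M_\sigma$. If $r(\lambda)$ is odd, the level of the corresponding $k[H]$-module is even by Proposition \ref{prop:odd}. This level is the length $f$ of the Frobenius orbit of $\sigma$. The whole orbit contributes $fM_\sigma$, which is divisible by $4$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
If $G_\ell$ had property (L), then $M/2$ would be odd by Lemma \ref{lem:parity}. By Lemma \ref{lem:element}, the element given by Lemma \ref{lem:x} would stabilise no Lagrangian subspace, a contradiction.
\end{proof}

\section{Strong counterexamples}\label{sec:strong}

\subsection{Even dimension over $\Q$}

The next proposition completes the proof of Theorem \ref{thm:B}.

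\begin{proposition}\label{prop:even}
For every even $g$ there is a polarised abelian variety $A/\Q$ of dimension $g$ such that $(A,\ell)$ is a strong counterexample for all large $\ell\equiv1\pmod{20}$.
\end{proposition}

\begin{proof}
Let $J$ be the Jacobian of $y^2=x^5+1$, which has complex multiplication by $\Z[\zeta_5]$. Let $p\nmid10\ell$ be a prime. We check that Frobenius at $p$ stabilises a Lagrangian subspace of $J[\ell]$.
\begin{itemize}
\item If $p\equiv1\pmod5$, Frobenius lies in $\Z[\zeta_5]$. As $\ell\equiv 1\pmod 5$, the ring $\Z[\zeta_5]\otimes k$ is hyperbolic, so it stabilises a Lagrangian subspace.
\item If $p\equiv4\pmod5$, the characteristic polynomial is $(t^2+p)^2$, and Lemma \ref{lem:element} applies.
\item If $p\equiv\pm2\pmod5$, the characteristic polynomial is $t^4+p^2=(t^2-ip)(t^2+ip)$, where $i\in k$ and $i^2=-1$. The map $\alpha\mapsto p/\alpha$ exchanges the roots of the two factors, so Lemma \ref{lem:element} applies again.
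\end{itemize}

Put $r=g/2$. Choose a field $F$ of degree $r+1$ whose Galois closure $\widetilde F$ has group $S_{r+1}$ and is linearly disjoint from $\Q(\zeta_5)$. Let $A$ be the kernel of the trace map $\Res_{F/\Q}J_F\to J$, with the induced polarisation. For $\ell>r+1$ we have $A[\ell]=R\otimes J[\ell]$, where $R$ is the standard $r$-dimensional representation of $S_{r+1}$. The pairing is the tensor product of the standard symmetric form on $R$ and the pairing on $J[\ell]$. If a Frobenius element stabilises a Lagrangian $U\subset J[\ell]$, it stabilises the Lagrangian $R\otimes U$. So $G_\ell$ has property (L).

By Theorem \ref{thm:input}(1), for large $\ell$ the module $J[\ell]$ splits over $\Q(\zeta_5)$ into four characters $\psi_1,\dots,\psi_4$, and these remain distinct over $\widetilde F(\zeta_5)$. Over $\Q(\zeta_5)$, the modules $R\otimes\psi_j$ are therefore simple and pairwise non-isomorphic. They are permuted transitively by $\Gal(\Q(\zeta_5)/\Q)$, so $A[\ell]$ is irreducible.
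\end{proof}

\subsection{Rational endomorphisms: restrictions on the dimension}

\begin{proposition}\label{prop:nec}
Suppose that all endomorphisms of $A$ are defined over $K$, and that $(A,\ell)$ is a strong counterexample for infinitely many $\ell$. Then $4\mid g$ and $g\geq8$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:input}(1), for large $\ell$ the module $A[\ell]$ stays irreducible over $K^{\mathrm{conn}}$. So we may assume that $A$ has connected monodromy. Take a large $\ell$ giving a strong counterexample. Then $A[\ell]$ is exceptional by Theorem \ref{thm:criterion}, and $4\mid g$ by Proposition \ref{prop:exc}.

Suppose that $g=4$. By Proposition \ref{prop:exc}(2), $\End(A)\otimes k$ is the field $\F_{\ell^4}$ with a non-trivial involution. So $E=\End^0(A)$ is a quartic CM field. Moreover, the derived group of $\mathcal G_{\overline\Q_\ell}$ is $\SL_2$, acting by its standard representation on each of the four eigenspaces of $E$.

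The Hodge--Tate cocharacter at a place above $\ell$ takes values in $\mathcal G_{\CC_\ell}$. On the $\sigma$-eigenspace it has weight $1$ with multiplicity $n_\sigma$, and weight $0$ otherwise. If it is central, then $n_\sigma\in\{0,2\}$ for all $\sigma$. If it is not central, it is non-scalar on every eigenspace, so $n_\sigma=1$ for all $\sigma$. Shimura \cite[Theorem 5, Propositions 14 and 18]{Sh1} proved that a complex abelian fourfold on which a quartic CM field $E$ acts with either of these signatures has endomorphism algebra strictly larger than $E$. This is a contradiction.
\end{proof}

\subsection{Rational endomorphisms: existence}

We use a variant of the abelian varieties that Shimura attached to quaternion algebras over totally real fields; see \cite{Sh2} and \cite[\S6]{De1}. The auxiliary CM field is taken to be a quartic extension of the totally real field instead of a quadratic one.

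\begin{proposition}\label{prop:suff}
Let $m\geq2$, and let $E$ be a CM field that is cyclic of degree $4m$ over $\Q$. There is a principally polarised abelian variety $A$ of dimension $4m$ over a number field $K$, with $\End^0_K(A)=\End^0_{\overline K}(A)=E$, such that $(A,\ell)$ is a strong counterexample for all large $\ell$ that are inert in $E$.
\end{proposition}

Such a field $E$ exists inside $\Q(\zeta_p)$ for any prime $p\equiv4m+1\pmod{8m}$, and the primes inert in $E$ have positive density. So the proposition completes the proof of Theorem \ref{thm:C}.

\begin{proof}
\emph{Step 1: a polarised Hodge structure.} Let $F\subset E$ be the subfield of degree $m$. It is totally real; fix a real place $\tau$ of $F$. Let $D$ be the quaternion algebra over $F$ ramified at the real places other than $\tau$ and, if $m$ is even, at one finite place that is inert in $E$. Then $D\otimes_FE\cong M_2(E)$, and we let this algebra act on $X=E^2$.

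Let $\dagger$ be the tensor product of the standard involution of $D$ and complex conjugation on $E$. It is the adjoint involution of a skew-Hermitian form $h$ on $X$. Put $\omega=\Tr_{E/\Q}\circ h$.

Write $X_\R=\bigoplus_uX_u$, where $u$ runs over the infinite places of $E$. Choose $j\in D\otimes_{F,\tau}\R\cong M_2(\R)$ with $j^2=-1$. Define a complex structure $I$ on $X_\R$ as follows: it acts on $X_u$ by $j$ if $u\mid\tau$, and by a square root of $-1$ in $E_u\cong\CC$ otherwise. Then $I^\dagger=-I$.

The involution $y\mapsto I^{-1}y^\dagger I$ of $\End_{E_u}(X_u)$ is positive. Indeed, it is the tensor product of complex conjugation with either transposition on $M_2(\R)$, in a suitable basis, or conjugation on the Hamilton quaternions. So the symmetric form $\omega(\cdot,I\cdot)$ is definite on each $X_u$. After multiplying $h$ by a totally real element of $E$ with suitable signs, $\omega$ is a polarisation.

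We obtain an isogeny class of polarised complex abelian varieties of dimension $4m$ with an action of $E$. Choose a principally polarised member $A_\CC$. Its Mumford--Tate group $\MT$ is contained in the image $\mathbf M$ of $D^\times\times E^\times$, viewed as an algebraic group over $\Q$.

\emph{Step 2: the endomorphisms.} If $\MT$ is a torus, its image in $D^\times/F^\times$ is a $\Q$-torus that determines $j$ up to sign. This happens for only countably many $j$, so we may assume that $\MT$ is not a torus. The two-dimensional eigenspaces $X_\sigma\subset X_\CC$ of $E$ are permuted transitively by $\operatorname{Aut}(\CC)$. If one of them were a reducible $\MT$-module, all of them would be, and $\MT$ would be a torus. So they are all irreducible.

Suppose that $X_\sigma\cong X_{\sigma\gamma}$ for some $\sigma$ and some $\gamma\in\Gal(E/\Q)$. Since $\MT$ is defined over $\Q$, this then holds for all $\sigma$, and so $n_{\sigma\gamma}=n_\sigma$ for all $\sigma$. Now $n_\sigma=1$ if $\sigma$ lies above $\tau$, and $\{n_\sigma,n_{\overline\sigma}\}=\{0,2\}$ otherwise. The first fact gives $\gamma\in\Gal(E/F)\cong\Z/4\Z$. If $\gamma\neq1$, some power of $\gamma$ is complex conjugation. This contradicts the second fact, because $m\geq2$. Hence the $X_\sigma$ are pairwise non-isomorphic, and $\End^0(A_\CC)=E$.

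\emph{Step 3: specialisation.} The variety $A_\CC$, with its polarisation and endomorphisms, is defined over a finitely generated field. After a finite extension of this field, its $\ell$-adic Galois image lies in $\MT(\Q_\ell)$ for every $\ell$, by \cite[Proposition 6.2]{De2} and \cite{Se}. By \cite[Corollary 1.5]{No}, it has a specialisation $A$ over a number field $K$ with the same geometric endomorphism algebra. The Galois images of $A$ are subgroups of those of the generic fibre. So they lie in $\mathbf M(\Q_\ell)$.

\emph{Step 4: the local condition.} Let $\ell$ be large and inert in $E$, and put $q=\ell^m$. By Theorem \ref{thm:input}(1), $A[\ell]$ is semisimple with commutant the field $\F_{q^4}$. So it is irreducible.

Let $x$ be an element of the $\ell$-adic Galois image. The kernel of $D^\times\times E^\times\to\mathbf M$ is $F^\times$. By Hilbert's Theorem 90 we can therefore write $x=zy$, with $z\in(E\otimes\Q_\ell)^\times$ and $y\in(D\otimes\Q_\ell)^\times$. Moving a power of $\ell$ from one factor to the other, we may assume that $z$ is a unit.

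Let $\delta_1,\delta_2$ be the roots of the reduced characteristic polynomial of $y$. As an $E\otimes\Q_\ell$-linear map, $x$ has eigenvalues $z\delta_1$ and $z\delta_2$. Its multiplier is $x^\dagger x=z\overline z\,\delta_1\delta_2$. The $\delta_i$ are units of degree at most $2$ over $F\otimes\Q_\ell$, so their residues lie in $\F_{q^2}$. Complex conjugation induces the $q^2$-th power map on $\F_{q^4}$. Hence the residues $\alpha_i\in\F_{q^4}$ of $z\delta_i$ satisfy
\[
\alpha_1\alpha_2^{q^2}=\chi(x).
\]
The characteristic polynomial of $x$ on $A[\ell]$ is $Q_1Q_2$, where
\[
Q_i=\prod_{s=0}^{4m-1}\bigl(t-\alpha_i^{\ell^s}\bigr)\in k[t].
\]
By the relation above, $\alpha\mapsto\chi(x)/\alpha$ carries the roots of $Q_1$ to those of $Q_2$. By Lemma \ref{lem:element}, $x$ stabilises a Lagrangian subspace. So $G_\ell$ has property (L), and $(A,\ell)$ is a strong counterexample.
\end{proof}

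\begin{remark}
The conclusion of Proposition \ref{prop:suff} persists over every finite extension of $K$. In particular, $A$ may be taken to be semistable and to have connected monodromy. By Theorem \ref{thm:input}(1), for large inert $\ell$ the module $A[\ell]$ stays irreducible over every extension of degree at most $b(g)$. So for even $g$ the isotropic subgroup in Theorem \ref{thm:A} may have to be zero, even when $A$ is geometrically simple with commutative endomorphism ring.
\end{remark}

\end{document}
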